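# Sharp synchronization estimates for coupled second order evolution equations with critical nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Chueshov's synchronization theorems for two coupled damped wave or plate equations. As the elastic coupling $\kappa$ grows, the attractors converge to the synchronized attractor in the energy space, uniformly in the velocity coupling. No commutation hypothesis is needed, and the nonlinearity may be any dissipative, locally Lipschitz, potential force of critical order. The energy of the synchronization error is $O(\kappa^{-\theta})$ for every $\theta\le1$ below the ratio of the damping to the Lipschitz constant. This ratio is optimal up to an absolute factor. For $C^1$ forces we obtain the optimal exponent $\theta=1$, and identical systems synchronize exactly beyond a threshold independent of the velocity coupling. For Lipschitz forces, exact synchronization of the attractor can fail for every $\kappa$.

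## 1. Setting and results

Let $A$ be a positive self-adjoint operator with compact inverse in a real Hilbert space $H$. Let $V=D(A^{1/2})$, with $\|u\|_V=\|A^{1/2}u\|$. For $\nu_1,\nu_2>0$ and $w=u-v$, consider

$$
\begin{aligned}
u''+\nu_1Au+D_1u'+K(\alpha w'+\kappa w)+B_1(u)&=0,\\
v''+\nu_2Av+D_2v'-K(\alpha w'+\kappa w)+B_2(v)&=0.
\end{aligned}\tag{1}
$$

We always assume the following two conditions. Both follow from the hypotheses of [1].

**(H1)** The operators $D_1,D_2,K\in\mathcal L(V,H)$ are symmetric and nonnegative. There are $k_0,c_0>0$ and $\bar\alpha\ge0$ such that $(Kw,w)\ge k_0\|w\|^2$ and
$$(D_1u,u)+(D_2v,v)+\bar\alpha(K(u-v),u-v)\ge c_0(\|u\|^2+\|v\|^2).$$

**(H2)** Each $B_i:V\to H$ is Lipschitz on bounded sets and is the derivative of a functional $\Pi_i$ on $V$. For some $\eta\in[0,1)$, $(B_i(u),u)\ge-\eta\nu_i\|u\|_V^2-C$.

The parameters range over $\Lambda=\{\alpha\ge\bar\alpha,\ \kappa\ge0\}$. For $U=(u,v)$ we put $\|U\|_V^2=\nu_1\|u\|_V^2+\nu_2\|v\|_V^2$. The energy space is $\mathcal H=V^2\times H^2$, where the squares denote Cartesian products. The synchronized equation is

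$$z''+\nu Az+Dz'+B(z)=0,\tag{2}$$

where $\nu,D,B$ are the arithmetic means of the $\nu_i,D_i,B_i$.

By Proposition 6 below, (1) and (2) have compact global attractors $\mathfrak A^{\alpha,\kappa}$ and $\mathfrak A$. Moreover $\|U\|_V\le R$ on $\mathfrak A^{\alpha,\kappa}$, with $R$ depending only on $A,\nu_i,B_i$. Put
$$\widetilde{\mathfrak A}=\{(z_0,z_0,z_1,z_1):(z_0,z_1)\in\mathfrak A\}.$$
Let $L>0$ be a Lipschitz constant of $(B_1,B_2):V^2\to H^2$ on the ball of radius $R+1$. We write $\operatorname{dist}$ for the Hausdorff semidistance, and convergence of attractors is meant in this sense.

### Previously known results

The strongest results I know for (1) are due to Chueshov [1, Theorems 3.12 and 3.14]. They build on work of Hale [7] on oscillators and of Naboka [10] on Berger plates. They require a structural hypothesis.

**(C)** Either the $B_i$ are subcritical, meaning Lipschitz on bounded sets of $V$ for the norm $\|A^\sigma\cdot\|$ with some $\sigma<1/2$; or $\Pi_i\in C^3$ and, on bounded sets, for some $\sigma<1/2$,
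$$|\Pi_i''[y,y]|\le C\|A^\sigma y\|^2,\qquad |\Pi_i'''[y_1,y_2,y_3]|\le C\|y_1\|_V\|y_2\|_V\|y_3\|.$$

Under (C) and some further continuity assumptions, Chueshov proves the following.

* On the attractors, $\|U''\|+\|U'\|_V\le C$ and $(Kw,w)+(Kw',w')\le C/\kappa$, uniformly in each sector $\alpha\le\beta(1+\kappa)$.
* Within a sector, $\mathfrak A^{\alpha,\kappa}\to\widetilde{\mathfrak A}$ in $D(A^{1/2-\varepsilon})^4$ as $\kappa\to\infty$. This norm does not control the energy.
* If $\nu_1=\nu_2$, $K$ commutes with $A$, and $\alpha$ is fixed, convergence holds in $V^2\times D(A^{1/2-\varepsilon})^2$. No rate is given.
* For identical systems and $\alpha\le\alpha_*$, one has $\mathfrak A^{\alpha,\kappa}=\widetilde{\mathfrak A}$ beyond a threshold depending on $\alpha_*$.

Later work of Li and Rao [9] concerns linear systems. The monograph [4] gives a later account of the subject. I know of no improvement of the above statements there or elsewhere, although I have not been able to consult its full text.

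### New results

Unless stated otherwise, constants do not depend on $(\alpha,\kappa)\in\Lambda$, on the trajectory, or on time.

**Theorem 1.** *Assume only (H1) and (H2). Let $0<\theta\le1$ and $\theta<c_0/L$.*

*(a) The union of all $\mathfrak A^{\alpha,\kappa}$, $(\alpha,\kappa)\in\Lambda$, is relatively compact in $\mathcal H$. Trajectories on these attractors satisfy*
$$\|U(t+h)-U(t)\|_V+\|U'(t+h)-U'(t)\|\le C|h|^\theta .$$

*(b) For $\kappa\ge1$ they satisfy*
$$\|w'\|^2+\|w\|_V^2+\kappa(Kw,w)\le C\kappa^{-\theta}.\tag{3}$$

*(c) As $\kappa\to\infty$, $\ \sup_{\alpha\ge\bar\alpha}\operatorname{dist}_{\mathcal H}(\mathfrak A^{\alpha,\kappa},\widetilde{\mathfrak A})\to0$. If $\mathfrak A$ attracts bounded sets exponentially, this supremum is bounded by a constant times a negative power of $\kappa$.*

The next two theorems use a weak smoothness condition.

**(S)** $B_i=B_i^c+B_i^s$, where $B_i^c\in C^1(V;H)$ has symmetric derivative, and on each bounded set, for each $\varepsilon>0$,
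$$\|B_i^s(u)-B_i^s(v)\|\le\varepsilon\|u-v\|_V+C_\varepsilon\|u-v\|.$$

Condition (C) implies (S). In the subcritical case this follows by interpolation. In the $C^3$ case, (H2) shows that $\Pi_i''(u)$ defines an operator $B_i'(u)\in\mathcal L(V,H)$, and the bound on $\Pi_i'''$ makes $B_i'$ Lipschitz on bounded sets.

**Theorem 2.** *Assume also (S).*

*(a) Theorem 1 holds with $\theta=1$. Thus $\|w\|_V\le C\kappa^{-1/2}$ and $\|w\|\le C\kappa^{-1}$ on the attractors. Uniformly on all of $\Lambda$, for almost every $t$,*
$$\|U''\|^2+\|U'\|_V^2+(\alpha+\kappa)(Kw',w')\le C.\tag{4}$$

*(b) Uniformly in $\alpha$, $\mathfrak A^{\alpha,\kappa}\to\widetilde{\mathfrak A}$ in $V^2\times D(A^{1/2-\varepsilon})^2$ for $0<\varepsilon\le 1/2$. If $B_i\in C^1(V;H)$, this also holds for $\varepsilon=0$.*

The systems are *identical* if $\nu_1=\nu_2$, $D_1=D_2$ and $B_1=B_2$. Then (H1) with $u=v$ gives $D\ge c_0$, so we may take $\bar\alpha=0$.

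**Theorem 3.** *For identical systems satisfying (S), there are $\kappa_*,c>0$ such that $\mathfrak A^{\alpha,\kappa}=\widetilde{\mathfrak A}$ for all $\kappa\ge\kappa_*$ and all $\alpha\ge0$. For these parameters, solutions starting in a bounded set $\mathfrak B$ satisfy*
$$\|w'(t)\|^2+\|w(t)\|_V^2\le C_{\mathfrak B,\alpha,\kappa}\exp\Big(-\frac{c\kappa}{\kappa+\alpha}\,t\Big).\tag{5}$$

**Theorem 4 (sharpness).** *Take $\nu_i=1$ and $D_i=K=\mathrm{Id}$, so that $c_0=1$.*

*(a) Even for constant forces, the bound $\|w\|_V^2\le C\kappa^{-\theta}$ can fail for any given $\theta>1$. For $\alpha\ge\kappa\ge1$, the order $\kappa/\alpha$ of the decay rate in (5) is optimal.*

*(b) There is an absolute constant $C_*$ with the following property. For every $L\ge C_*$ there are identical systems with a globally $L$-Lipschitz force for which (3) fails, at $\alpha=0$, for every $\theta>C_*/L$.*

*(c) There are identical systems with a globally Lipschitz force such that, for every $\kappa\ge0$, the attractor $\mathfrak A^{0,\kappa}$ contains points with $u\ne v$ and has infinite fractal dimension.*

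Theorems 1 and 2 apply to the Kirchhoff, Berger and von Karman plates of [1], with unequal stiffnesses and variable springs $K=k(x)\ge k_0$. For Dirichlet wave equations in three dimensions, $B_i(u)=\varphi_i(u)$ belongs to $C^1(V;H)$ as soon as $\varphi_i\in C^1$ and $|\varphi_i'(s)|\le C(1+s^2)$. In [1] one needs $\varphi_i\in C^2$ with $|\varphi_i''(s)|\le C(1+|s|)$.

The main new tool is Proposition 7. It is an analogue, in the time frequency variable, of the hole-filling method of elliptic regularity [11].

## 2. An abstract equation

In Sections 2 and 3, $\mathcal A$ is any positive self-adjoint operator with compact inverse in a space $H$, and $V=D(\mathcal A^{1/2})$ with $\|U\|_V=\|\mathcal A^{1/2}U\|$. Consider

$$U''+\mathcal DU'+(\mathcal A+\mathcal P)U+\mathcal B(U)=0.\tag{6}$$

Here $\mathcal D,\mathcal P\in\mathcal L(V,H)$ are symmetric, with $\mathcal D\ge c_0$ and $\mathcal P\ge0$. The map $\mathcal B=\Pi':V\to H$ is Lipschitz on bounded sets, and $(\mathcal B(U),U)\ge-\eta\|U\|_V^2-C$. Both (1) and (2) have this form. A constant is *uniform* if it depends on $\mathcal D$ and $\mathcal P$ only through $c_0$.

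Let $a$ be the form of $\mathcal A+\mathcal P$, and let $d$ be the closure of the form of $\mathcal D$. Their norms satisfy $|Z|_a\ge\|Z\|_V$ and $|Z|_d^2\ge c_0\|Z\|^2$. Put
$$E_Z=\tfrac12(\|Z'\|^2+|Z|_a^2),\qquad N_Z=\|Z'\|^2+|Z|_a^2+|Z|_d^2,\qquad \Delta_hZ=Z(\cdot+h)-Z.$$

Solutions are functions in $C(V)\cap C^1(H)$ that satisfy the equation in $V^*$. They coincide with the generalized solutions of [1]. Suppose that

$$Z''+\mathcal DZ'+(\mathcal A+\mathcal P)Z=F\in C(H).\tag{7}$$

Mollification in time shows that $|Z'|_d\in L^2_{\rm loc}$ and that

$$E_Z'+|Z'|_d^2=(F,Z'),\tag{8}$$

$$\frac d{dt}\Big[(Z',Z)+\tfrac12|Z|_d^2\Big]+|Z|_a^2=\|Z'\|^2+(F,Z).\tag{9}$$

Define $\Phi_Z=E_Z+\frac{c_0}2\big[(Z',Z)+\frac12|Z|_d^2\big]$. Young's inequality and (8), (9) give

$$\tfrac18\|Z'\|^2+\tfrac12|Z|_a^2+\tfrac{c_0}{12}|Z|_d^2\le\Phi_Z\le C(c_0)N_Z,\tag{10}$$

$$\Phi_Z'+\tfrac12|Z'|_d^2+\tfrac{c_0}2|Z|_a^2\le\big(F,Z'+\tfrac{c_0}2Z\big).\tag{11}$$

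Because $\mathcal B$ is a gradient, its Lipschitz bound has a dual form.

**Lemma 5.** *If $\mathcal B:V\to H$ is $L$-Lipschitz on an open ball containing $X$ and $Y$, then*
$$|(\mathcal B(X)-\mathcal B(Y),\varphi)|\le L\|X-Y\|\,\|\varphi\|_V\qquad(\varphi\in V).$$

*Proof.* Put $Z=X-Y$. For small $s$,
$$\Pi(X+s\varphi)-\Pi(X)-\Pi(Y+s\varphi)+\Pi(Y)=\int_0^1\big(\mathcal B(Y+\tau Z+s\varphi)-\mathcal B(Y+\tau Z),Z\big)d\tau .$$
The right side has modulus at most $L|s|\|\varphi\|_V\|Z\|$. Divide by $s$ and let $s\to0$. ∎

Consequently, on bounded sets of $V$, convergence in $H$ implies weak convergence of $\mathcal B$ in $H$. On such sets $\Pi$ is Lipschitz for the norm of $H$, since
$$\Pi(X)-\Pi(Y)=\int_0^1(\mathcal B(Y+\tau(X-Y)),X-Y)\,d\tau.$$
This formula also gives $\frac d{dt}\Pi(U)=(\mathcal B(U),U')$ almost everywhere, whenever $U$ is bounded in $V$ and Lipschitz in $H$.

**Proposition 6.** *Equation (6) has a compact global attractor in $V\times H$. Every complete trajectory on it approaches the set of equilibria as $t\to\pm\infty$, and*
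$$\sup_t\big(\|U'\|^2+|U|_a^2\big)+\int_{\mathbb R}|U'|_d^2\,dt\le R^2,\tag{12}$$
*where $R$ does not depend on $\mathcal D$ or $\mathcal P$.*

*Proof.* Local well-posedness is standard for a locally Lipschitz perturbation of a contraction semigroup. The energy $\mathcal E=E_U+\Pi(U)$ satisfies $\mathcal E'=-|U'|_d^2$. Integrating the lower bound for $(\mathcal B(U),U)$ along rays gives
$$\Pi(U)\ge-\tfrac\eta2\|U\|_V^2-C\log(2+\|U\|_V).$$
Hence $\mathcal E\ge cE_U-C$. So solutions are global, orbits of bounded sets are bounded, and the system is gradient. Testing the stationary equation with $U$ gives $(1-\eta)|U|_a^2\le C$. Thus $\mathcal E\le C$ on equilibria, independently of $\mathcal D$ and $\mathcal P$.

For asymptotic compactness we use the double limit argument of Khanmamedov [8]. Constants in this step need not be uniform. Let $U_n$ be solutions on $[-t_n,0]$ with bounded initial data, where $t_n\to\infty$. Along a subsequence, $U_n\to U$ in $C_{\rm loc}(H)$ and $U_n'\rightharpoonup U'$ in $L^2_{\rm loc}(H)$. Then $\Pi(U_n)\to\Pi(U)$ locally uniformly, and $\mathcal B(U_n)\rightharpoonup\mathcal B(U)$ in $L^2_{\rm loc}(H)$.

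Put $Z=U_n-U_m$ and $G=\mathcal B(U_n)-\mathcal B(U_m)$. By (10) and (11), for some $\gamma>0$,
$$\Phi_Z(0)\le Ce^{-\gamma T}+\int_{-T}^0e^{\gamma t}\big[C\|Z\|-(G,Z')\big]dt.$$
Here
$$(G,Z')=\tfrac d{dt}\big[\Pi(U_n)+\Pi(U_m)\big]-(\mathcal B(U_n),U_m')-(\mathcal B(U_m),U_n').$$
Let $m\to\infty$ and then $n\to\infty$. By the chain rule for $U$, the integral tends to zero. Since $T$ is arbitrary, $\limsup_n\limsup_m\Phi_Z(0)=0$. Hence $(U_n,U_n')(0)$ is a Cauchy sequence.

We now use the standard theorem on gradient systems ([2, Corollary 2.29]; see also [1, Theorem A.2]). An asymptotically compact gradient system with bounded orbits of bounded sets and a bounded set of equilibria has a compact global attractor. This attractor consists of all bounded complete trajectories, and they approach the equilibria at both ends. Monotonicity of $\mathcal E$ then gives (12). ∎

## 3. Uniform Hölder continuity in time

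**Proposition 7.** *Let $\mathcal B$ be $L$-Lipschitz on the ball of radius $R+1$. Let $0<\theta\le1$ and $\theta<c_0/L$. Every trajectory on the attractor of (6) satisfies*
$$E_{\Delta_hU}(t)\le C|h|^{2\theta}\qquad(t,h\in\mathbb R)\tag{13}$$
*with a uniform constant $C$.*

*Proof.* By (12) it suffices to take $0<h\le1$. Let
$$\rho_h(t)=\frac1{2h}e^{-|t|/h},\qquad Y=\rho_h*U.$$
The Fourier multiplier of $\rho_h$ is $(1+h^2\xi^2)^{-1}$. Thus $U=Y-h^2Y''$ and $Y\in C^2(V)\cap C^3(H)$. Also $\|Y\|_V\le R$.

The trajectory approaches the equilibria, and the flow is Lipschitz on bounded sets over bounded times. Hence, as $t\to\pm\infty$, $U'\to0$ in $H$ and $\Delta_sU\to0$ in $V$ for each fixed $s$. By dominated convergence,

$$U-Y,\quad Y',\quad Y''\ \longrightarrow\ 0\quad\text{in }V\text{ as }t\to\pm\infty.\tag{14}$$

By (12), the measure $dm=\|\widehat{U'}(\xi)\|^2d\xi$ has mass at most $R^2/c_0$. (We use the unitary Fourier transform.) Define
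$$J(h)=\int\frac{h^2\xi^2}{1+h^2\xi^2}\,dm,\qquad I(h)=\int\frac{h^2\xi^2}{(1+h^2\xi^2)^2}\,dm.$$
Then

$$I(h)=h^2\|Y''\|_{L^2(H)}^2=\tfrac12hJ'(h).\tag{15}$$

*Step 1: a bound for $Y'$.* The function $Y'$ solves (7) with $F=-\rho_h'*\mathcal B(U)$. By Lemma 5, the function $s\mapsto(\mathcal B(U(s)),\varphi)$ is Lipschitz, with derivative bounded by $L\|U'(s)\|\|\varphi\|_V$. Therefore
$$|(F,Y')|\le L\,(\rho_h*\|U'\|)\,\|Y'\|_V.$$
Integrate (9) for $Y'$ over $[-T,T]$, apply the Cauchy–Schwarz inequality, and let $T\to\infty$. The boundary terms vanish by (14), so

$$\|Y'\|_{L^2(V)}\le\|Y''\|_{L^2(H)}+L\|U'\|_{L^2(H)}\le h^{-1}I^{1/2}+C.\tag{16}$$

*Step 2: the energy flux to high frequencies.* Testing (6) with $Y'$ gives
$$\tfrac d{dt}(U',Y')=(U',Y'')-a(U,Y')-d(U',Y')-(\mathcal B(U),Y').$$
Since $U=Y-h^2Y''$, the first two terms on the right are exact derivatives:
$$(U',Y'')=\tfrac12\tfrac d{dt}\big(\|Y'\|^2-h^2\|Y''\|^2\big),\qquad a(U,Y')=\tfrac12\tfrac d{dt}\big(|Y|_a^2-h^2|Y'|_a^2\big).$$
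Put
$$\mathcal F=(U',Y')-\tfrac12\|Y'\|^2+\tfrac{h^2}2\|Y''\|^2+\tfrac12|Y|_a^2-\tfrac{h^2}2|Y'|_a^2+\Pi(Y).$$
Using $\mathcal E'=-d(U',U')$, we obtain
$$(\mathcal E-\mathcal F)'=-d(U',U'-Y')+(\mathcal B(U)-\mathcal B(Y),Y').$$
By (14), $\mathcal E-\mathcal F\to0$ as $t\to\pm\infty$. Hence
$$\int_{\mathbb R} d(U',U'-Y')\,dt=\int_{\mathbb R}(\mathcal B(U)-\mathcal B(Y),Y')\,dt.$$
By Plancherel's theorem, the left side equals
$$\int\frac{h^2\xi^2}{1+h^2\xi^2}\,|\widehat{U'}|_d^2\,d\xi\ \ge\ c_0J.$$
By Lemma 5, the right side is at most $Lh^2\|Y''\|_{L^2(H)}\|Y'\|_{L^2(V)}$. With (15) and (16), this gives

$$c_0J\le LI+ChI^{1/2}.\tag{17}$$

*Step 3: a differential inequality in $h$.* Choose $\beta\in(\theta,c_0/L)$. Young's inequality turns (17) into $\beta J\le I+Ch^2$. Since $h\le1$ and $\theta\le1$, (15) yields
$$(h^{-2\beta}J)'\ge-Ch^{2\theta-2\beta-1}.$$
Integrating from $h$ to $1$ and using $J(1)\le R^2/c_0$, we find $J(h)\le Ch^{2\theta}$.

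*Step 4: the pointwise estimate.* Let $Z=\Delta_hU$. It solves (7) with $\|F\|\le L\|Z\|_V$. Since $|e^{is}-1|^2\le5s^2/(1+s^2)$, we have $\int\|Z'\|^2\le5J(h)$. Also $\int\|Z\|^2\le Ch^2$. Integrating (9), whose boundary terms again vanish, gives
$$\int|Z|_a^2\le2\int\|Z'\|^2+L^2\int\|Z\|^2.$$
Thus $\int_{\mathbb R}E_Z\le Ch^{2\theta}$. Finally, (8) gives $E_Z'\le LE_Z$, so $E_Z(t)\le e^L\int_{t-1}^tE_Z$. ∎

## 4. Proof of Theorem 1

The Hölder estimate in (a) is contained in (13). The rest of the proof works for any $\theta\in(0,1]$ for which (13) holds uniformly on $\Lambda$.

Let $U$ be a trajectory on $\mathfrak A^{\alpha,\kappa}$. A subscript $h\in(0,1]$ denotes convolution with $\rho_h$. From (13), $\int\rho_h=1$ and $\int\rho_h'=0$, we get

$$E_{U-U_h}\le Ch^{2\theta},\qquad E_{U_h'}\le Ch^{2\theta-2}.\tag{18}$$

Convolving (1) with $\rho_h$ therefore gives
$$\nu_1Au_h+K(\alpha w_h'+\kappa w_h)=g_1,\qquad\nu_2Av_h-K(\alpha w_h'+\kappa w_h)=g_2,$$
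with $\|g_i\|\le Ch^{\theta-1}$. Put $z=(\nu_1u+\nu_2v)/(2\nu)$ and $\mu=\nu_1^{-1}+\nu_2^{-1}$. Then

$$Aw_h+\mu K(\alpha w_h'+\kappa w_h)=f,\qquad\|f\|+\|Az_h\|\le Ch^{\theta-1}.\tag{19}$$

The operator $\mu A^{-1}K$ is compact, positive and self-adjoint in $V$. Let $(\varphi_j)$ be a $V$-orthonormal eigenbasis, with eigenvalues $\tau_j\downarrow0$. Thus $\mu(K\varphi_j,\varphi_l)=\tau_j\delta_{jl}$. Write $w_h=\sum y_j\varphi_j$ and $f_j=(f,\varphi_j)$. Equation (19) becomes

$$\alpha\tau_jy_j'+(1+\kappa\tau_j)y_j=f_j.\tag{20}$$

Since $K\ge k_0$, every finite sequence $(b_j)$ satisfies
$$\Big|\sum f_jb_j\Big|\le\|f\|(\mu k_0)^{-1/2}\Big(\sum\tau_jb_j^2\Big)^{1/2}.$$
Hence $\sum f_j^2/\tau_j\le Ch^{2\theta-2}$.

We use an elementary fact. If $\chi$ is bounded on $\mathbb R$ and $\alpha\chi'+b\chi\le M$, with $\alpha\ge0$ and $b>0$, then $\chi\le M/b$. This bound does not involve $\alpha$.

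Multiply (20) by $2y_j/\tau_j$, and separately by $2y_j$. Young's inequality gives
$$\alpha(y_j^2)'+(2\kappa+\tau_j^{-1})y_j^2\le\frac{f_j^2}{\tau_j},\qquad\alpha(\tau_jy_j^2)'+\kappa\tau_jy_j^2\le\frac{f_j^2}{\kappa\tau_j},$$
the second for $\kappa>0$. Sum over finite ranges of $j$, apply the elementary fact, and pass to the limit. For every $n\ge1$,

$$\sum_{j\ge n}y_j^2\le\frac{Ch^{2\theta-2}}{2\kappa+\tau_n^{-1}},\qquad\kappa(Kw_h,w_h)\le\frac{Ch^{2\theta-2}}\kappa.\tag{21}$$

**Proof of (a).** Fix $h$. By (19) and (21), $z_h$ and $w_h$ take values in a compact subset of $V$ that does not depend on $(\alpha,\kappa)$. By (18), $U_h'$ is bounded in $V^2$. So $(U_h,U_h')$ lies in a fixed compact subset of $\mathcal H$. It is within $Ch^\theta$ of $(U,U')$. As $h$ is arbitrary, the union of the attractors is totally bounded.

**Proof of (b).** The second bound in (18) contains $\kappa k_0\|w_h'\|^2\le Ch^{2\theta-2}$. Combining this with (18) and (21) gives
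$$\|w'\|^2+\|w\|_V^2+\kappa(Kw,w)\le C\big(h^{2\theta}+\kappa^{-1}h^{2\theta-2}\big).$$
Take $h=\kappa^{-1/2}$.

**Proof of (c).** Both $u-z$ and $v-z$ are fixed multiples of $w$. Averaging the two mollified equations cancels the coupling and gives
$$z_h''+\nu Az_h+Dz_h'+B(z_h)=r.$$
By (13), (3) and $\|\rho_h'\|_{L^1}=1/h$,
$$\|r\|\le C\Big(\|w_h''\|+\|w_h'\|_V+\sup_t\|w\|_V+h^\theta\Big)\le C\big(h^{-1}\kappa^{-\theta/2}+h^\theta\big).$$
Take $h=\kappa^{-\theta/4}$. Then $\|r\|\le C\kappa^{-\theta^2/4}$.

All the pairs $(z_h,z_h')$ lie in one ball of $V\times H$. Let $\epsilon(T)$ be the semidistance to $\mathfrak A$ from the image of this ball under the time-$T$ flow of (2). Then $\epsilon(T)\to0$ as $T\to\infty$.

Solve (2) with data $(z_h,z_h')(-T)$ at time $-T$. This solution stays in a fixed bounded set. By (8) and Gronwall's lemma, it is within $Ce^{CT}\kappa^{-\theta^2/4}$ of $(z_h,z_h')$ on $[-T,1]$. At time $0$ it is within $\epsilon(T)$ of $\mathfrak A$. Hence some trajectory $\zeta$ on $\mathfrak A$ satisfies

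$$\sup_{0\le t\le1}\|(U,U')-(\zeta,\zeta,\zeta',\zeta')\|_{\mathcal H}\le C\big(\epsilon(T)+e^{CT}\kappa^{-\theta^2/4}\big).\tag{22}$$

As in Babin and Vishik [5], choose $T=c\log\kappa$ with $c>0$ small. Both assertions of (c) follow. ∎

## 5. Proofs of Theorems 2 and 3

Writing the critical term as the derivative of a quadratic form is a device of Chueshov and Lasiecka [2]. We average that form in time, so that only its continuity is needed. Put $\varepsilon_0=c_0/8$.

**Lemma 8.** *On $\mathbb R$ or on $[t_0,\infty)$, let $\Gamma(t)\in\mathcal L(V,H)$ be symmetric and norm continuous. Assume that $\|\Gamma(t)\|\le M$, and that $\|\Gamma(t)-\Gamma(s)\|\le\varepsilon_0$ for $|t-s|\le\delta$. Let $Z$ solve (7) with*
$$F=-\Gamma Z+G,\qquad\|G\|\le\varepsilon_0\|Z\|_V+M\|Z\|+g,$$
*where $g\ge0$ is a constant. Then there is a function $\Psi$ with $C^{-1}N_Z\le\Psi\le CN_Z$ and*
$$\Psi'+\tfrac14|Z'|_d^2+\tfrac{c_0}4|Z|_a^2\le C(\|Z\|^2+g^2).\tag{23}$$
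*If the interval is $\mathbb R$ and $N_Z$ is bounded, then*
$$\sup_tN_Z\le C\Big(\int_{\mathbb R}|Z|_d^2\,dt+g^2\Big).\tag{24}$$
*The constants depend only on $c_0,M,\delta$.*

*Proof.* Let $\bar\Gamma(t)=\delta^{-1}\int_t^{t+\delta}\Gamma$. Then $\|\bar\Gamma-\Gamma\|\le\varepsilon_0$ and $\|\bar\Gamma'\|\le\varepsilon_0/\delta$. Set
$$\Psi=\Phi_Z+\tfrac12(\bar\Gamma Z,Z)+M^2\|Z\|^2.$$
Equivalence with $N_Z$ follows from (10) and $\frac12|(\bar\Gamma Z,Z)|\le\frac1{16}\|Z\|_V^2+M^2\|Z\|^2$.

For a symmetric operator $\Gamma_0$ we have $(\Gamma_0X,X)-(\Gamma_0Y,Y)=(\Gamma_0(X+Y),X-Y)$. So, for $Z\in C(V)\cap C^1(H)$,
$$\tfrac d{dt}(\bar\Gamma Z,Z)=(\bar\Gamma'Z,Z)+2(\bar\Gamma Z,Z').$$
Now (11) gives
$$\Psi'+\tfrac12|Z'|_d^2+\tfrac{c_0}2|Z|_a^2\le2\varepsilon_0\|Z\|_V\|Z'\|+C(\|Z\|+g)(\|Z'\|+\|Z\|_V+\|Z\|).$$
The first term on the right is at most $\frac18|Z'|_d^2+\frac{c_0}8|Z|_a^2$. Young's inequality for the second term gives (23).

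Adding $\frac{c_0}4|Z|_d^2$ to both sides of (23) gives $\Psi'+\gamma\Psi\le C(|Z|_d^2+g^2)$, with $\gamma=\gamma(c_0,M,\delta)>0$. Integration from $-\infty$ gives (24). ∎

Let $\mathcal C\subset V^2$ be the closed convex hull of the displacements $U$ on all the attractors. It is compact by Theorem 1(a). Write $\mathcal B^c=(B_1^c,B_2^c)$ and $\mathcal B^s=(B_1^s,B_2^s)$. On $\mathcal C$, the map $(\mathcal B^c)'$ is bounded and has a modulus of continuity $\varpi$. Fix an exponent $\theta$ allowed in Theorem 1.

### Proof of Theorem 2

(a) Let $U$ be a trajectory on an attractor, and let $k>0$. The function $Z=\Delta_kU$ solves (7) with
$$F=-\Gamma_kZ-\Delta_k\mathcal B^s(U),\qquad\Gamma_k(t)=\int_0^1(\mathcal B^c)'\big(U(t)+sZ(t)\big)\,ds.$$
The arguments of $(\mathcal B^c)'$ lie in $\mathcal C$. So $\|\Gamma_k(t)-\Gamma_k(s)\|\le\varpi(C|t-s|^\theta)$. Lemma 8 therefore applies with $g=0$, and with $M,\delta$ independent of $k,\alpha,\kappa$.

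By (12), $\int|Z|_d^2\le k^2R^2$. Thus (24), followed by integration of (23), gives

$$\sup_tN_{\Delta_kU}+\int_{\mathbb R}|\Delta_kU'|_d^2\,dt\le Ck^2.\tag{25}$$

This contains (13) with $\theta=1$, so Section 4 applies with $\theta=1$. Dividing (25) by $k^2$ and letting $k\to0$ gives (4).

(b) All our estimates also hold on $\widetilde{\mathfrak A}$, because it lies in the attractor of two coupled copies of (2). The case $\varepsilon>0$ therefore follows from (4) and Theorem 1(c) by interpolation.

Suppose now that $B_i\in C^1$, and take $\mathcal B^s=0$. Put $X=\Delta_kU/k$ and $Z=\Delta_hX$. Then $Z$ solves (7) with
$$F=-\Gamma_kZ-(\Delta_h\Gamma_k)X(\cdot+h).$$
By (25), the last term has norm at most $g=C\varpi(Ch)$, and
$$\int|Z|_d^2\le h^2\int|X'|_d^2\le Ch^2.$$
Apply (24) and let $k\to0$. Weak lower semicontinuity gives
$$\|\Delta_hU'\|_V\le C\big(h+\varpi(Ch)\big).$$
Hence $\Delta_hU/h\to U'$ in $V^2$ as $h\to0$, uniformly over all trajectories and parameters. The same holds on $\widetilde{\mathfrak A}$.

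For fixed $h\le1$, (22) with $T=c\log\kappa$ shows that $h^{-1}\Delta_h\big(U-(\zeta,\zeta)\big)(0)\to0$ in $V^2$ as $\kappa\to\infty$, uniformly in $U$ and $\alpha$. Letting first $\kappa\to\infty$ and then $h\to0$ gives convergence of the velocities in $V^2$. ∎

### Proof of Theorem 3

The difference $w$ solves (7) in $H$ with $\mathcal A=\nu A$, $\mathcal D=D+2\alpha K$, $\mathcal P=2\kappa K$ and
$$F=-\Theta(U)w-\big(B^s(u)-B^s(v)\big),\qquad\Theta(U)=\int_0^1(B^c)'(v+sw)\,ds.$$
The map $\Theta$ is continuous and $\mathcal C$ is compact. So there is $r>0$ such that $\|\Theta(X)-\Theta(Y)\|\le\varepsilon_0/2$ whenever $X\in\mathcal C$ and $\|X-Y\|_V\le2r$. By Theorem 1(a), there is $\delta>0$ such that displacements on the attractors move by at most $r$ in time $\delta$. Neither $r$ nor $\delta$ depends on $(\alpha,\kappa)$.

By attraction and continuous dependence, there is $t_0=t_0(\mathfrak B,\alpha,\kappa)$ with the following property. For each $t\ge t_0$, a solution starting in $\mathfrak B$ stays within $r$ of some attractor trajectory on $[t,t+\delta]$. On that interval it is therefore within $2r$ of a single point of $\mathcal C$.

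Thus Lemma 8 applies on $[t_0,\infty)$ with $\Gamma=\Theta(U)$ and $g=0$. Its constants do not depend on $\mathfrak B,\alpha,\kappa$. Since $|w|_a^2\ge2\kappa k_0\|w\|^2$, the right side of (23) is absorbed for $\kappa\ge\kappa_*$, where $\kappa_*$ does not depend on $\alpha$. We obtain
$$\Psi'+\tfrac{c_0}8\big(\|w'\|^2+|w|_a^2\big)\le0.$$
Since $|w|_d^2\le C(1+\alpha/\kappa)|w|_a^2$, estimate (5) follows.

Take $\mathfrak B=\mathfrak A^{\alpha,\kappa}$. Invariance and (5) give $w=0$ on this attractor, so its trajectories solve (2). Conversely, every bounded complete solution $z$ of (2) gives one of (1), namely $(z,z)$. Hence $\mathfrak A^{\alpha,\kappa}=\widetilde{\mathfrak A}$. ∎

**Remark (degenerate coupling).** Suppose $(B^c)'$ is uniformly continuous on bounded sets, as it is under (C). Then a ball can replace $\mathcal C$ in the last proof, and Proposition 7 supplies $\delta$ without using $k_0>0$. So Theorem 3 holds for every symmetric $K\ge0$ and $\kappa>0$ with $\nu A+\kappa K\ge s_*$, where $s_*$ depends on neither $\alpha$ nor $K$. This covers the symmetric finite-rank couplings of [1, §3.4].

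**Remark (dimension).** Under (S), Lemma 8 also applies to the difference $Z$ of two trajectories on one attractor. For fixed parameters it gives
$$E_Z(t)\le Ce^{-\gamma t}E_Z(0)+C\sup_{[0,t]}\|Z\|^2.$$
This quasi-stability inequality implies finite fractal dimension [3, Theorem 7.9.6]. Theorem 4(c) shows that (S) cannot simply be dropped, either from this conclusion or from Theorem 3.

## 6. Proof of Theorem 4

### Part (a)

Let $\dim H=\infty$, and let $\lambda_j$ be the eigenvalues of $A$. For $B_1=-f$ and $B_2=f$, system (1) has the equilibrium $u=-v=(A+2\kappa)^{-1}f$. When $2\kappa=\lambda_j$,
$$\|A^{1/2}(A+2\kappa)^{-1}\|^2=\frac1{8\kappa}.$$
If $\theta>1$, the uniform boundedness principle gives $f\in H$ for which $\kappa^\theta\|w\|_V^2$ is unbounded.

For $B_i=0$, the first mode of $w$ has characteristic polynomial $s^2+(1+2\alpha)s+\lambda_1+2\kappa$. One of its roots has real part at least $-2(\lambda_1+2\kappa)/(1+2\alpha)$. This proves the second claim.

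### A building block

In the remaining examples, one unstable mode feeds energy to high frequencies by resonance. Counterexamples in which a few modes drive infinitely many others appear, for parabolic equations, in [6]. The chain in part (b) is modelled on dyadic shell models of turbulence.

Identify $\mathbb C$ with $\mathbb R^2$. Fix a real even function $\phi\in C_c^\infty(\mathbb C\setminus\{0\})$ with $\phi(\zeta)=-\operatorname{Im}\zeta$ for $|\zeta-1|\le1/2$. For $k\ge1$, $x\in\mathbb R$ and $y\in\mathbb C$, define
$$p_k(x,y)=k^{-5}x^2\,\phi\big(k^3x^{-1-ik}y\big)\quad(x>0),\qquad p_k(x,y)=0\quad(x\le0).$$
This function is even in $y$. For $x>0$ it vanishes near $y=0$. Each $x$-derivative costs a factor $Ck/x$, and each $y$-derivative costs $Ck^3/x$. So $p_k$ is $C^1$ with Lipschitz gradient, also across $x=0$, and

$$|\partial_x^2p_k|\le Ck^{-3},\qquad|\partial_x\nabla_yp_k|\le Ck^{-1},\qquad|\nabla_y^2p_k|\le Ck,\tag{26}$$

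$$|x\,\partial_xp_k|+|y|\,|\nabla_yp_k|\le Ck^{-4}x^2.\tag{27}$$

Suppose $x>0$ and $y=k^{-3}\zeta x^{1+ik}$ with $|\zeta-1|<1/2$. Near this point $p_k=-k^{-2}\operatorname{Im}(x^{1-ik}y)$, and therefore

$$\nabla_yp_k=-iky/\zeta,\qquad\partial_xp_k=-k^{-5}x\operatorname{Im}\big((1-ik)\zeta\big).\tag{28}$$

Given $C_1\ge1$, let $p_0$ be a smooth function with $p_0'(x)=-3x$ for $|x|\le1$, with $p_0'(x)=C_1x$ for $|x|\ge2$, and with $|p_0''|\le CC_1$.

We construct bounded solutions for $t\le0$. Each one extends to a bounded complete trajectory, so it lies on the attractor.

### Part (c)

Let $H=\mathbb R\oplus\ell^2(\mathbb N;\mathbb C)$, and let $A(x,(y_k))=(x,((1+k^2)y_k))$. Take
$$\Pi=p_0(x)+3\sum_{k\ge1}p_k(x,y_k).$$
By (26) and $\sum k^{-2}<\infty$, the gradients of the partial sums are uniformly Lipschitz from $V$ to $H$, and they converge pointwise. Thus $B=\Pi'$ exists and is globally Lipschitz. By (27), $(B(u),u)\ge-C$ once $C_1$ is large. So (H2) holds.

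Fix $\kappa\ge0$, a large integer $N$, and a set $\Sigma\subset\{N+1,\dots,2N\}$. We seek a solution $u=(x,y)$, $v=(x,-y)$ with
$$x=e^{\sigma t},\qquad y_k=k^{-3}\zeta_kx^{1+ik}\ \ (k\in\Sigma),\qquad y_k=0\ \ (k\notin\Sigma).$$
Since $\Pi$ is even in $y$, the equation for $v$ follows from the equation for $u$. By (28), it suffices to have $|\zeta_k-1|<1/2$ together with

$$\zeta_k=\frac{3ik}{\sigma^2(1+ik)^2+\sigma(1+ik)+1+k^2+2\kappa},\tag{29}$$

$$\sigma^2+\sigma-2=3\sum_{k\in\Sigma}k^{-5}\operatorname{Im}\big((1-ik)\zeta_k\big).\tag{30}$$

For $|\sigma-1|\le N^{-2}$, define $\zeta_k$ by (29). The denominator is $3ik+O_\kappa(1)$, so $\zeta_k=1+O_\kappa(1/N)$. The right side of (30) is then $O(N^{-3})$, uniformly in $\Sigma$. At $\sigma=1\pm N^{-2}$ the left side equals $\pm3N^{-2}+N^{-4}$. So, for large $N$, the intermediate value theorem gives a solution for every $\Sigma$.

At $t=0$ we obtain $2^N$ points of $\mathfrak A^{0,\kappa}$, with mutual distances at least $N^{-3}/16$. Those with $\Sigma\ne\emptyset$ have $u\ne v$. Since $N/\log N\to\infty$, the fractal dimension is infinite.

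### Part (b)

Fix $\vartheta\in(0,1]$ and put $q=2^{-1-\vartheta}$. In this part $C$ denotes absolute constants. For $a,b\in\mathbb C$ define
$$\psi(a,b)=q^2|a|^2\,\phi\Big(\frac{|a|\,b}{q\,a^2}\Big),\qquad\psi(0,b)=0.$$
This function is even in $b$, homogeneous of degree two, and smooth away from the origin. Its second derivatives are bounded by $C$. Using $\nabla\arg a=ia/|a|^2$, we find

$$\nabla_a\psi=2iq^2a,\qquad\nabla_b\psi=-ib\qquad\text{when }b=qa^2/|a|.\tag{31}$$

*The coefficients.* Let $n_0=n_0(\vartheta)$ be large. For $n\ge n_0$ and $0\le j\le n$, put
$$\omega_{n,j}=2^jn,\qquad s_{n,j}=\sum_{l=0}^{n-j}4^{-\vartheta l}\le\frac4{3\vartheta}.$$
By the intermediate value theorem, there is $\sigma_n\in(1/2,1)$ with

$$\sigma_n^2+\sigma_n-2+(2\sigma_n^2+\sigma_n)\,s_{n,0}\,n^{-4}=0.\tag{32}$$

Set $m_{n,j}=(2\sigma_n^2+\sigma_n)s_{n,j}\le4/\vartheta$ and $m_{n,n+1}=0$. Since $4q^2=4^{-\vartheta}$,

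$$m_{n,j}-4q^2m_{n,j+1}=2\sigma_n^2+\sigma_n\qquad(0\le j\le n).\tag{33}$$

Finally, put
$$\ell_{n,j}=\sigma_n^2\omega_{n,j}^2-\sigma_n^2-\sigma_n\in[\omega_{n,j}^2/8,\ \omega_{n,j}^2],\qquad\kappa_n=\ell_{n,n}/3.$$

*The system.* Let $H$ consist of $x\in\mathbb R$ and square summable families $y_{n,j}\in\mathbb C$. Let $A$ be diagonal, with eigenvalue $1$ on $x$, eigenvalue $\ell_{n,j}$ on $y_{n,j}$ for $j<n$, and eigenvalue $\kappa_n$ on $y_{n,n}$. Its inverse is compact. Take
$$\Pi=p_0(x)+\sum_{n\ge n_0}\Big[m_{n,0}\,p_n(x,y_{n,0})+\sum_{j=1}^nm_{n,j}\,\omega_{n,j}\,\psi(y_{n,j-1},y_{n,j})\Big].$$

Choose $C_1=C/\vartheta$ so that, for $|x|\ge2$, the term $xp_0'(x)$ dominates the contributions bounded in (27). The $\psi$-terms contribute at least $-C(\vartheta n_0)^{-1}\|u\|_V^2$ to $(B(u),u)$. So the lower bound in (H2) holds with $\eta=1/2$ when $n_0$ is large.

Each variable occurs in at most two $\psi$-terms, and neighbouring frequencies differ by a factor of two. Together with (26), this shows as in part (c) that $B=\Pi'$ is globally Lipschitz from $V$ to $H$. Its Lipschitz constant is at most $C_*/\vartheta$, with $C_*$ absolute.

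*The solution.* Fix $n$, and take $\alpha=0$ and $\kappa=\kappa_n$. For $t\le0$, let $u$ have coordinates
$$x=e^{\sigma_nt},\qquad y_{n,j}=n^{-3}q^jx^{1+i\omega_{n,j}},$$
with all other chains equal to zero. Let $v$ be obtained from $u$ by changing the sign of $y_{n,n}$. The potential is even in $y_{n,n}$, so it suffices to check the equation for $u$.

The coupling acts only on $y_{n,n}$, where it raises the coefficient $\kappa_n$ to $3\kappa_n=\ell_{n,n}$. Hence, for every $j$, the linear part of the equation for $y_{n,j}$ is
$$y_{n,j}''+y_{n,j}'+\ell_{n,j}y_{n,j}=i\omega_{n,j}(2\sigma_n^2+\sigma_n)\,y_{n,j}.$$
By (28) and (31), the force on this mode is
$$-i\omega_{n,j}\big(m_{n,j}-4q^2m_{n,j+1}\big)\,y_{n,j}.$$
The two expressions cancel by (33). The equation for $x$ is (32). Thus $(u,v)$ is a trajectory on $\mathfrak A^{0,\kappa_n}$.

Since $\kappa_n$ is comparable to $n^24^n$,
$$\|u(0)-v(0)\|_V^2=4\kappa_nn^{-6}q^{2n}=\kappa_n^{-\vartheta+o(1)}\qquad(n\to\infty).$$
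So (3) fails for every $\theta>\vartheta$. Given $L\ge C_*$, take $\vartheta=C_*/L$. ∎
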